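\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Capm}{\mathrm{Cap}_m}

\begin{document}

\title[A short proof of global H\"older continuity]{A short proof of global H\"older continuity for quasilinear equations with Morrey data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider coercive quasilinear equations of $m$-Laplacian type with controlled growth, Morrey coefficients and a Morrey measure on the right-hand side, in a domain with uniformly $m$-thick complement. Byun, Palagachev and Shin proved that every $W^{1,m}_0$-solution is bounded and H\"older continuous up to the boundary.

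We give a short self-contained proof of their theorem. The equation is tested twice, and one level-set lemma yields both the global bound and the decay of the oscillation, in the interior and at the boundary alike.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Byun, Palagachev and Shin \cite{BPS} on weak solutions $u\in W^{1,m}_0(\Omega)$ of the problem
\begin{equation}\label{P}
\begin{cases}
\operatorname{div}\ba(x,u,Du)=b(x,u,Du)+\nu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$ and $1<m\le n$. The operator is coercive of order $m$, and no monotonicity is assumed. The nonlinearities have \textit{controlled growth}, which is the critical growth permitted by the Sobolev embedding. Their dependence on $x$ and the signed measure $\nu$ obey \textit{Morrey conditions}, and $\R^n\setminus\Omega$ obeys a \textit{capacity density condition}. The theorem says that $u$ is bounded and H\"older continuous in $\overline\Omega$.

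For data in Lebesgue spaces, results of this kind go back to De~Giorgi \cite{DG}, Ladyzhenskaya and Ural'tseva \cite{LU} and Serrin \cite{Se}. Trudinger \cite{Tr} and Lieberman \cite{Li} admitted Morrey coefficients and measures, respectively, and Gariepy and Ziemer \cite{GZ} obtained boundary estimates in terms of capacity. The book \cite{MZ} develops this theory from the weak Harnack inequality. Hara \cite{Ha} builds on the same estimates to treat monotone operators without lower order terms, under a weaker condition on $\nu$ near the boundary.

The proof in \cite{BPS} has four stages. Higher integrability of $Du$ is derived from Gehring's lemma, from Lewis's self-improvement of thickness \cite{Le}, and from fractional differentiability for an auxiliary $m$-Laplace equation. This is used to prove boundedness, a route also taken in the recent paper \cite{PS} on conormal problems. Interior continuity is then quoted from \cite{Li}. Finally, the boundary estimate follows \cite{GZ} and needs the John--Nirenberg lemma and two Moser iterations.

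We use none of these tools. Apart from the calculus of Sobolev functions, we take for granted only the Sobolev and Poincar\'e inequalities. The proof rests on two observations.

The first is that the critical terms and the Morrey data are both \textit{superlinear} in the energy $\int_{\{u>k\}}|Du|^m$. De~Giorgi's iteration, started at a level where this energy is small, therefore gives boundedness at once. This treatment of critical growth is not new. It belongs to the truncation method of \cite{DG,LU,St}, and Ho, Kim, Winkert and Zhang \cite{HKWZ} use it for equations with variable exponents and bounded coefficients.

The second is that the \textit{same global lemma} reduces the oscillation. Fix a cut-off function $\eta$ on a ball, let $S$ be the supremum of $u$ there, and put
$$
v=\eta^m\Big(\frac{\delta}{S-u+\delta}\Big)^{m-1}.
$$
This is the test function behind Moser's logarithmic estimate \cite{Mo}. We test with $(v-t)_+$ instead, so that the truncation comes \textit{after} the cut-off. The result is the logarithmic estimate on each set $\{v>t\}$. At one low level it shows that $\{v>1\}$ is small. At the levels $t\ge1$ it is the hypothesis of the global lemma, which gives $v\le2$, and hence $u\le S-\delta$ on a smaller ball.

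The closest earlier argument is Moser's proof of De~Giorgi's theorem \cite{Mo}; see Klaus and Liao \cite{KL} for a version in De~Giorgi classes, and Tilli \cite{Ti} for another short approach to the interior theorem. Besides the logarithmic estimate, Moser's scheme requires showing that the logarithm is a subsolution and proving a local maximum estimate on a sequence of shrinking balls. Both steps disappear here. Studying the product of a cut-off and a function of the solution is familiar from Bernstein's method, but we do not know of an earlier use of the test functions $(v-t)_+$ for this purpose.

Section~\ref{sec2} states the hypotheses and results. Section~\ref{sec3} proves three short lemmas on Sobolev functions, all of a classical kind. Boundedness is proved in Section~\ref{sec4} and H\"older continuity in Section~\ref{sec5}, which also covers bounded solutions under natural growth.

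\section{Hypotheses and Main Results}\label{sec2}

We write $B_r(x)$ for an open ball, $\overline v_B=\fint_Bv\,dx$ for a mean value, $v_+=\max\{v,0\}$, and $\osc$ for the essential oscillation. Let $m'=\frac m{m-1}$. Let $m^*=\frac{nm}{n-m}$ if $m<n$, and let $m^*$ be any fixed number greater than $n$ if $m=n$. The data and all $W^{1,m}_0$-functions are extended by zero to $\R^n$.

The Morrey classes $L^{p,\lambda}(\Omega)$ of functions and $\mathcal R^{1,\omega}(\Omega)$ of signed Radon measures are defined by the finiteness of
$$
\|f\|_{L^{p,\lambda}}^p=\sup_{x\in\Omega,\,r>0}r^{-\lambda}\int_{B_r(x)\cap\Omega}|f|^p\,dy,
\qquad
\|\nu\|_{\mathcal R^{1,\omega}}=\sup_{x\in\Omega,\,r>0}\frac{|\nu|(B_r(x)\cap\Omega)}{r^{\omega}}.
$$
For a compact subset $F$ of a ball $B$, the capacity $\Capm(F,B)$ is the infimum of $\int|D\zeta|^m\,dx$ over all $\zeta\in C_0^\infty(B)$ equal to $1$ on $F$. By scaling and the Sobolev inequality, $\Capm(\overline B_\rho,B_{2\rho})=c(n,m)\rho^{n-m}$ with $c(n,m)>0$.

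The hypotheses are those of \cite{BPS}.

\smallskip
$\bullet$ \textit{Uniform $m$-thickness:} for some $A_\Omega,r_0>0$, all $x\notin\Omega$ and all $\rho\in(0,r_0)$,
\begin{equation}\label{thick}
\Capm\big(\overline B_\rho(x)\setminus\Omega,B_{2\rho}(x)\big)\ge A_\Omega\,\Capm\big(\overline B_\rho(x),B_{2\rho}(x)\big).
\end{equation}

$\bullet$ \textit{Morrey data:} $0\le\varphi\in L^{p,\lambda}(\Omega)$, $0\le\psi\in L^{q,\mu}(\Omega)$ and $\nu\in\mathcal R^{1,\omega}(\Omega)$, where $\lambda,\mu,\omega\in(0,n)$ and
\begin{equation}\label{data}
p>m',\quad q\ge1,\quad (m-1)p+\lambda>n,\quad mq+\mu>n,\quad m+\omega>n.
\end{equation}

$\bullet$ \textit{Controlled growth and coercivity:} $\ba$ and $b$ are Carath\'eodory maps and, for some $\gamma,\Lambda>0$, a.e.\ $x\in\Omega$ and all $(z,\xi)\in\R\times\R^n$,
\begin{equation}\label{struct}
\begin{aligned}
|\ba(x,z,\xi)|&\le\Lambda\big(\varphi(x)+|z|^{m^*/m'}+|\xi|^{m-1}\big),\\
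|b(x,z,\xi)|&\le\Lambda\big(\psi(x)+|z|^{m^*-1}+|\xi|^{m(1-1/m^*)}\big),\\
\ba(x,z,\xi)\cdot\xi&\ge\gamma|\xi|^m-\Lambda|z|^{m^*}-\Lambda\varphi(x)^{m'}.
\end{aligned}
\end{equation}

A \textit{weak solution} of \eqref{P} is a function $u\in W^{1,m}_0(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\ba(x,u,Du)\cdot D\phi\,dx+\int_\Omega b(x,u,Du)\phi\,dx+\int_\Omega\phi\,d\nu=0
\end{equation}
for all $\phi\in W^{1,m}_0(\Omega)$. The meaning of the last integral is recalled after Lemma~\ref{trace}. Note that $-u$ solves the problem with data $-\ba(x,-z,-\xi)$, $-b(x,-z,-\xi)$ and $-\nu$, which satisfy the same hypotheses.

The \textit{known quantities} are $n$, $m$, $m^*$, $\diam\Omega$, the constants and exponents in \eqref{thick}--\eqref{struct}, and the Morrey norms of $\varphi$, $\psi$ and $\nu$. The following statements are the main results of \cite{BPS}. There the first two also assume \eqref{thick}, which turns out to be unnecessary.

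\begin{theorem}\label{thmB}
Assume \eqref{data} and \eqref{struct}. Every weak solution of \eqref{P} satisfies $\|u\|_{L^\infty(\Omega)}\le M$, where $M$ depends only on known quantities, on $\|Du\|_{L^m(\Omega)}$ and on the uniform integrability of $|Du|^m$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $u$ is H\"older continuous on every $\Omega'\Subset\Omega$. The exponent and the constant depend only on known quantities, $M$ and $\dist(\Omega',\partial\Omega)$.
\end{corollary}

\begin{theorem}\label{thmH}
Assume \eqref{thick}, \eqref{data} and \eqref{struct}. Every weak solution of \eqref{P} has a representative that vanishes on $\partial\Omega$ and satisfies
$$
|u(x)-u(y)|\le H|x-y|^\alpha\qquad\text{for all }x,y\in\overline\Omega,
$$
where $\alpha\in(0,1)$ and $H$ depend only on known quantities and $M$.
\end{theorem}

\section{Auxiliary Results}\label{sec3}

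\subsection{Trace and Poincar\'e inequalities}

The data enter the proof only through the measure
\begin{equation}\label{defM}
d\M=(\chi_\Omega+\varphi^{m'}+\psi)\,dx+d|\nu|.
\end{equation}
By \eqref{data}, the number
$$
d=\min\Big\{n-\frac{m'(n-\lambda)}p,\ n-\frac{n-\mu}q,\ \omega\Big\}
$$
lies in $(n-m,n)$. With $K$ depending on known quantities, we have
\begin{equation}\label{growth}
\M(B_r(x))\le Kr^d\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
For $x\in\Omega$ and $r\le\diam\Omega$ this is H\"older's inequality. Larger radii add no mass, and any ball meeting $\Omega$ lies in a ball of twice the radius centred in $\Omega$.

The first lemma is the easy, subcritical case of Adams's trace inequality \cite{Ad}; see also \cite{MZ,Ma}.

\begin{lemma}\label{trace}
Let $\M$ be any nonnegative Borel measure that is concentrated on a ball $B_R$ and satisfies \eqref{growth} with $d>n-m$. Let $s\ge m$ and $s(n-m)<md$. If $v\in W^{1,m}_0(B_R)$, then $\M$-almost every point is a Lebesgue point of $v$, and the Lebesgue values satisfy
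$$
\|v\|_{L^s(\M)}\le C(n,m,s,d,K,R)\,\|Dv\|_{L^m}.
$$
\end{lemma}

\begin{proof}
Let $\|Dv\|_{L^m}=1$ and $G_r(x)=\int_{B_r(x)}|Dv|^m\,dy$. Since $G_r\le1$, Fubini's theorem gives $\int G_r^{s/m}\,d\M\le\int G_r\,d\M\le Kr^d$. By H\"older's inequality,
$$
J(x):=\int_0^\infty\fint_{B_r(x)}|Dv|\,dy\,dr\le C\int_0^Rr^{-n/m}G_r(x)^{1/m}\,dr+C\int_R^\infty r^{-n}\,dr.
$$
As $d/s-n/m>-1$, Minkowski's inequality yields
$$
\|J\|_{L^s(\M)}\le C\int_0^Rr^{d/s-n/m}\,dr+C\le C.
$$
Suppose that $J(x)<\infty$. The mean $\overline v_{B_r(x)}$ tends to $0$ as $r\to\infty$, and its derivative in $r$ is at most $\fint_{B_r(x)}|Dv|\,dy$ in modulus. It therefore has a limit as $r\to0$, of modulus at most $J(x)$. Moreover $x$ is a Lebesgue point, because Poincar\'e's inequality gives
$$
\fint_{B_r(x)}|v-\overline v_{B_r(x)}|\,dy\le C\int_r^{2r}\fint_{B_t(x)}|Dv|\,dy\,dt,
$$
which tends to $0$ with $r$.
\end{proof}

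From now on Sobolev functions are given their Lebesgue values. By the lemma, $\phi\mapsto\int\phi\,d\nu$ is then the continuous extension of $\nu$ from $C_0^\infty(\Omega)$ to $W^{1,m}_0(\Omega)$, which is what \eqref{weak} refers to. Lebesgue points and values are preserved under Lipschitz compositions $F(x,u(x))$, and a bound $u\le S$ valid a.e.\ in a ball holds at all Lebesgue points of that ball. Thus the pointwise inequalities used below for $u$ and for the test functions also hold $\M$-almost everywhere.

The second lemma is standard. Case (ii) is a form of Maz'ya's capacitary Poincar\'e inequality \cite{Ma}, and we include the usual proof.

\begin{lemma}\label{poinc}
Let $B_\rho\subset B_{3\rho}$ be concentric balls and let $w\in W^{1,m}_0(\Omega)$. Suppose that
\begin{itemize}
\item[(i)] $w=0$ on at least half of $B_{3\rho}$, in Lebesgue measure; or
\item[(ii)] \eqref{thick} holds, $\rho<r_0$ and $B_\rho\not\subset\Omega$.
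\end{itemize}
Then, with $C$ depending on $n$, $m$ and, in case {\rm(ii)}, on $A_\Omega$,
$$
\int_{B_{3\rho}}|w|^m\,dx\le C\rho^m\int_{B_{3\rho}}|Dw|^m\,dx.
$$
\end{lemma}

\begin{proof}
Let $\overline w=\overline w_{B_{3\rho}}$ and $I=\int_{B_{3\rho}}|Dw|^m\,dx$. Poincar\'e's inequality gives $\int_{B_{3\rho}}|w-\overline w|^m\,dx\le C\rho^mI$, so it suffices to show that $|\overline w|^m\rho^{n-m}\le CI$. In case (i), restrict the last integral to $\{w=0\}$.

In case (ii) we may assume by density that $w\in C_0^\infty(\Omega)$, and also that $\overline w\ne0$. Take $z\in B_\rho\setminus\Omega$ and $\zeta\in C_0^\infty(B_{2\rho}(z))$ with $0\le\zeta\le1$, $\zeta=1$ on $\overline B_\rho(z)$ and $|D\zeta|\le2/\rho$. The function $\zeta(1-w/\overline w)$ equals $1$ on $\overline B_\rho(z)\setminus\Omega$, and $B_{2\rho}(z)\subset B_{3\rho}$. Hence
$$
A_\Omega\,c(n,m)\,\rho^{n-m}|\overline w|^m\le\int\big|D\big(\zeta(\overline w-w)\big)\big|^m\,dx\le CI
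$$
by \eqref{thick}.
\end{proof}

\subsection{Small energy implies boundedness}

The next lemma is De~Giorgi's iteration in its global form, with no cut-off functions.

\begin{lemma}\label{small}
Let $\M$ be as in Lemma~\ref{trace}, and let $v\in W^{1,m}_0(B_R)$ satisfy
\begin{equation}\label{energy}
E(k):=\int_{\{v>k\}}|Dv|^m\,dx\le L\int_{\{v>k\}}v^{m^*}\,dx+L\int_{\{v>k\}}v\,d\M\qquad\text{for all }k\ge1.
\end{equation}
There is $\varepsilon_0=\varepsilon_0(n,m,m^*,d,K,R,L)\in(0,1]$ such that, if $\ell\ge1$ and $E(\ell)\le\varepsilon_0$, then $v\le2\ell$ a.e.
\end{lemma}

\begin{proof}
Fix $s\in(m,m^*]$ with $s(n-m)<md$, and put $\kappa=s/m-1>0$. Let $k_j=(2-2^{-j})\ell$ and $E_j=E(k_j)\le1$ for $j\ge0$. On $\{v>k_{j+1}\}$ we have $v\le v^s$ and $v\le2^{j+2}(v-k_j)$. The Sobolev inequality and Lemma~\ref{trace}, applied to $(v-k_j)_+$, therefore turn \eqref{energy} into
$$
E_{j+1}\le C\,2^{jm^*}\big(E_j^{m^*/m}+E_j^{s/m}\big)\le C_0\,2^{jm^*}E_j^{1+\kappa}.
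$$
Let $Q=2^{m^*/\kappa}$ and choose $\varepsilon_0$ with $C_0\varepsilon_0^\kappa\le1/Q$. By induction, $E_j\le\varepsilon_0Q^{-j}$. Hence $E(2\ell)=0$, and so $(v-2\ell)_+=0$.
\end{proof}

\section{Global Essential Boundedness}\label{sec4}

In the rest of the paper $\M$ is the measure \eqref{defM}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $k\ge1$ take $\phi=(u-k)_+$ in \eqref{weak}. On $\{u>k\}$ we have $\phi\le u$ and $1\le u$, so \eqref{struct} gives
$$
\gamma\int_{\{u>k\}}|Du|^m\,dx\le\Lambda\int_{\{u>k\}}\big(2u^{m^*}+|Du|^{m(1-1/m^*)}u\big)\,dx+(\Lambda+1)\int_{\{u>k\}}u\,d\M.
$$
By Young's inequality, $\Lambda|Du|^{m(1-1/m^*)}u\le\frac\gamma2|Du|^m+Cu^{m^*}$. Thus $u$, and likewise $-u$, satisfies \eqref{energy} in a ball $B_R\supset\Omega$ with $R=\diam\Omega$. By Lemma~\ref{small},
$$
\|u\|_{L^\infty(\Omega)}\le2\ell\qquad\text{whenever }\ell\ge1\text{ and }\int_{\{|u|>\ell\}}|Du|^m\,dx\le\varepsilon_0,
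$$
where $\varepsilon_0$ depends only on known quantities. Since $|\{|u|>\ell\}|\le C\ell^{-m}\|Du\|_{L^m}^m$, such an $\ell$ can be chosen in terms of known quantities, $\|Du\|_{L^m}$ and the uniform integrability of $|Du|^m$.
\end{proof}

\section{Global H\"older Continuity}\label{sec5}

We now know that $|u|\le M$. Since $|\xi|^{m(1-1/m^*)}\le|\xi|^m+1$, conditions \eqref{struct} imply that, a.e.\ in $\Omega$,
\begin{equation}\label{reduced}
\begin{gathered}
|\ba(x,u,Du)|\le\Lambda\big(|Du|^{m-1}+g^{1/m'}\big),\qquad |b(x,u,Du)|\le\Lambda\big(|Du|^m+g\big),\\
\ba(x,u,Du)\cdot Du\ge\gamma|Du|^m-\Lambda g,
\end{gathered}
\end{equation}
where $g=C(m,m^*,M)(\chi_\Omega+\varphi^{m'}+\psi)$. Put $\beta=(d-n+m)/m\in(0,1)$.

\begin{lemma}\label{decay}
Assume \eqref{data}. Let $u\in W^{1,m}_0(\Omega)$ satisfy $|u|\le M$ and \eqref{reduced}, and let \eqref{weak} hold for all bounded $\phi\in W^{1,m}_0(\Omega)$. Consider balls centred at a point $x_0\in\R^n$, and suppose that
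\begin{itemize}
\item[(i)] $B_{4\rho}\subset\Omega$; or
\item[(ii)] \eqref{thick} holds, $\rho<r_0$ and $B_\rho\not\subset\Omega$.
\end{itemize}
Then, with $\theta\in(0,1/2]$ depending only on known quantities and $M$,
$$
\osc_{B_{2\rho}}u\le\max\Big\{(1-\theta^2)\osc_{B_{4\rho}}u,\ \theta^{-3}\rho^\beta\Big\}.
$$
\end{lemma}

\begin{proof}
The constants $C$ below depend on known quantities and $M$, but not on $\theta$. We fix $\theta\in(0,1/2]$ at the end, and require from the start that
\begin{equation}\label{theta}
4\Lambda M\theta\le(m-1)\gamma,\qquad\tau:=4^m\theta^{m-1}<1.
\end{equation}
Let $\sigma=\osc_{B_{4\rho}}u\le2M$ and $\delta=\theta^2\sigma$. We may assume that $\sigma>\theta^{-3}\rho^\beta$, since otherwise there is nothing to prove. Then $\rho^\beta<\theta\delta$, and \eqref{growth} gives
\begin{equation}\label{smallM}
\delta^{-m}\M(B_{r\rho}(x))\le K\theta^m\rho^{n-m}r^d\qquad\text{for all }x\in\R^n,\ r>0.
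\end{equation}

Write $S=\esssup_{B_{4\rho}}u$. Replacing $u$ by $-u$ if necessary, we may assume in case (i) that $u\le S-\sigma/2$ on at least half of $B_{3\rho}$, and in case (ii) that $S\ge\sigma/2$. Define
$$
\eta=\Big(4-\frac{|x-x_0|}\rho\Big)_+,\qquad U=(S-u)_++\delta,\qquad v=\eta^m\Big(\frac\delta U\Big)^{m-1},\qquad A_t=\{v>t\}.
$$
Then $U=S-u+\delta$ in $B_{4\rho}$. The function $v$ is a Lipschitz function of $(x,u)$, belongs to $W^{1,m}_0(B_{4\rho})$, and satisfies $0\le v\le\eta^m\le4^m$. By the choice of $\tau$,
\begin{equation}\label{layer}
U<\theta\sigma,\quad\text{and in particular}\quad u>S-\sigma/2,\qquad\text{on }A_\tau.
\end{equation}
For $t\ge\tau$ we have $(v-t)_+\in W^{1,m}_0(\Omega)$. This is clear in case (i). In case (ii), $(v-t)_+$ is a Lipschitz function of $(x,u)$ that vanishes for $u\le0$, so it lies between $0$ and a multiple of $u_+\in W^{1,m}_0(\Omega)$.

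\smallskip
\textit{Step 1: The logarithmic estimate on level sets.} Let $t\ge\tau$ and take $\phi=\delta^{1-m}(v-t)_+$ in \eqref{weak}. Put $h=\eta/U\le4/\delta$. On $A_t$ we have, using \eqref{layer},
$$
D\phi=(m-1)h^mDu+mh^{m-1}D\eta,\qquad0\le\phi\le h^mU\le2M\theta\,h^m.
$$
Since $|D\eta|\le1/\rho$ and $g\,dx+d|\nu|\le C\,d\M$, it follows from \eqref{reduced} that
\begin{align*}
(m-1)\gamma\int_{A_t}(h|Du|)^m\,dx\le{}&2\Lambda M\theta\int_{A_t}(h|Du|)^m\,dx+C\int_{A_t}h^m\,d\M\\
&+\frac{m\Lambda}\rho\int_{A_t}\Big((h|Du|)^{m-1}+(h^mg)^{1/m'}\Big)\,dx.
\end{align*}
By \eqref{theta}, the first term on the right is at most half of the left-hand side. Young's inequality in the last term then gives
$$
\int_{A_t}(h|Du|)^m\,dx\le C\N(A_t),\qquad\text{where }d\N=\chi_{B_{4\rho}}\big(\rho^{-m}\,dx+\delta^{-m}\,d\M\big).
$$
As $\eta\,D\log v=mD\eta+(m-1)hDu$ in $B_{4\rho}$, we obtain
\begin{equation}\label{key}
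\int_{A_t}\eta^m|D\log v|^m\,dx\le C\N(A_t)\qquad\text{for all }t\ge\tau.
\end{equation}
The equation will not be used again.

\smallskip
\textit{Step 2: The level $t=\tau$.} Let $w=\log\big(1+(v-\tau)_+/\tau\big)\in W^{1,m}_0(\Omega)$. Since $\eta\ge1$ on $B_{3\rho}$, inequalities \eqref{key} and \eqref{smallM} give
$$
\int_{B_{3\rho}}|Dw|^m\,dx\le C\N(B_{4\rho})\le C\rho^{n-m}.
$$
In case (i), $w$ vanishes on at least half of $B_{3\rho}$ by \eqref{layer}. So Lemma~\ref{poinc} applies in both cases, and $\int_{B_{3\rho}}w^m\,dx\le C\rho^n$. Now $A_1\subset\{\eta>1\}=B_{3\rho}$, and $w>|\log\tau|$ on $A_1$. Hence $|A_1|\le C\rho^n|\log\tau|^{-m}$ and, by \eqref{smallM},
\begin{equation}\label{A1}
\rho^{m-n}\N(A_1)\le C\big(|\log\tau|^{-m}+\theta^m\big).
\end{equation}

\smallskip
\textit{Step 3: The levels $t\ge1$.} Rescale by setting
$$
\hat v(y)=v(x_0+\rho y),\qquad\hat\N(A)=\rho^{m-n}\N(x_0+\rho A).
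$$
Then $\hat v\in W^{1,m}_0(B_4(0))$, and $\hat\N$ is concentrated on $B_4(0)$. By \eqref{smallM},
$$
\hat\N(B_r(y))\le C\min\{r,4\}^n+Kr^d\le Cr^d\qquad\text{for all }y\in\R^n,\ r>0.
$$
On $A_1$ we have $\eta\ge1$ and $v\le4^m$, so $|Dv|\le4^m\eta|D\log v|$. Therefore \eqref{key} yields
$$
E(t):=\int_{\{\hat v>t\}}|D\hat v|^m\,dy\le C\hat\N(\{\hat v>t\})\le C\int_{\{\hat v>t\}}\hat v\,d\hat\N\qquad\text{for all }t\ge1.
$$
Thus Lemma~\ref{small} applies to $\hat v$ and $\hat\N$, with an $\varepsilon_0$ that does not depend on $\theta$. By \eqref{A1}, $E(1)\le C(|\log\tau|^{-m}+\theta^m)$, and we now fix $\theta$ so small that this is at most $\varepsilon_0$. The lemma gives $v\le2$.

On $B_{2\rho}$ we have $\eta\ge2$, so $2^m(\delta/U)^{m-1}\le2$ there. This says that $U\ge2\delta$, that is, $u\le S-\delta$. Hence $\osc_{B_{2\rho}}u\le\sigma-\delta=(1-\theta^2)\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmH} and Corollary~\ref{cor}}

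Fix any $x_0\in\R^n$ and let $\sigma(r)=\osc_{B_r(x_0)}u$. For $r\le r_0$, apply Lemma~\ref{decay} with $\rho=r/16$ if $B_{r/4}(x_0)\subset\Omega$, and with $\rho=r/4$ otherwise. In either case
$$
\sigma(r/8)\le\max\big\{(1-\theta^2)\sigma(r),\ \theta^{-3}r^\beta\big\}.
$$
Choose $\alpha\in(0,\beta]$ with $8^{-\alpha}\ge1-\theta^2$, and let $H_0=\max\{2M,8\theta^{-3}r_0^\beta\}$. By induction, $\sigma(8^{-j}r_0)\le H_08^{-j\alpha}$ for $j\ge0$. Since $\sigma$ is nondecreasing and at most $2M$, we get $\sigma(r)\le H_0(8r/r_0)^\alpha$ for all $r>0$. The centre was arbitrary, so
$$
|u(x)-u(y)|\le H_0\big(16|x-y|/r_0\big)^\alpha
$$
for all Lebesgue points $x,y$. Thus $u$ has a representative that satisfies this estimate on all of $\R^n$.

This representative vanishes on $\partial\Omega$. Otherwise $|u|\ge c>0$ on some ball $B_{3\rho}$ centred on $\partial\Omega$ with $\rho<r_0$, and $w=\min\{|u|,c\}$ contradicts Lemma~\ref{poinc}(ii). Theorem~\ref{thmH} is proved.

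For Corollary~\ref{cor}, take $x_0\in\Omega'$ and replace $r_0$ by $\dist(\Omega',\partial\Omega)$ in the first paragraph. Only case (i) of Lemma~\ref{decay} then occurs, so \eqref{thick} is not needed.\qed

\subsection{Bounded solutions under natural growth}

Lemma~\ref{decay} already allows $b$ to grow like $|Du|^m$, so the remaining theorem of \cite{BPS} needs no further work. Suppose that, in place of \eqref{struct},
\begin{equation}\label{natural}
\begin{gathered}
|\ba(x,z,\xi)|\le\Lambda(|z|)\big(\varphi(x)+|\xi|^{m-1}\big),\qquad|b(x,z,\xi)|\le\Lambda(|z|)\big(\psi(x)+|\xi|^m\big),\\
\ba(x,z,\xi)\cdot\xi\ge\gamma(|z|)|\xi|^m-\Lambda(|z|)\varphi(x)^{m'},
\end{gathered}
\end{equation}
where $\Lambda(\cdot)$ is positive and nondecreasing, and $\gamma(\cdot)$ is positive and nonincreasing.

\begin{theorem}
Assume \eqref{thick}, \eqref{data} and \eqref{natural}. Let $u\in W^{1,m}_0(\Omega)\cap L^\infty(\Omega)$ satisfy \eqref{weak} for all bounded $\phi\in W^{1,m}_0(\Omega)$. Then $u$ is H\"older continuous in $\overline\Omega$, with exponent and constant depending only on the data and on $M=\|u\|_{L^\infty(\Omega)}$.
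\end{theorem}

\begin{proof}
Conditions \eqref{reduced} hold with the constants $\Lambda(M)$ and $\gamma(M)$ and with $g=\chi_\Omega+\varphi^{m'}+\psi$. Hence Lemma~\ref{decay} and the preceding subsection apply unchanged.
\end{proof}

\end{document}
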